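\documentclass[a4paper,12pt,centertags]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator*{\esssup}{ess\,sup}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tpsi}{\tilde\psi}
\newcommand{\tG}{\widetilde G}
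\newcommand{\tGamma}{\widetilde\Gamma}

\title[Kinetic fundamental solutions: a short proof]{Fundamental solutions to rough Kolmogorov-Fokker-Planck equations: a short proof of existence, uniqueness and Gaussian bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and self-contained proof of the theorems of Auscher, Imbert and Niebel on fundamental solutions to Kolmogorov-Fokker-Planck equations with measurable coefficients. The fundamental solution operators, for local or integral diffusion, are obtained from an inequality for functions of one real variable. For local diffusion with complex coefficients, Moser's $\rL^2-\rL^\infty$ estimates and the Gaussian upper bound are both shown to be equivalent to an unweighted $\rL^1-\rL^2$ bound. The Gaussian factor is recovered from that bound by the Cauchy-Schwarz inequality. For real coefficients, the $\rL^1-\rL^2$ bound follows from Plancherel's theorem and the maximum principle, so that no local regularity theory is needed.
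\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In \cite{AIN2}, P.~Auscher, C.~Imbert and L.~Niebel constructed the fundamental solution of
\begin{equation}\label{eq:main}
(\partial_t+v\cdot\nabla_x)f+\cA f=S,
\end{equation}
where $x,v\in\R^d$ and $\cA$ is a local or integral diffusion in $v$ with measurable coefficients. Their work culminates in a Gaussian upper bound in the local case. This bound is equivalent to Moser's estimates, and it holds whenever the coefficients are real. Their proof draws on two substantial theories: the kinetic embeddings of \cite{AIN1} and the local boundedness theorem of \cite{GIMV}. The purpose of this article is to obtain the same theorems, under the same hypotheses, from textbook analysis alone.

The first part (Sections~\ref{sec:weak} and~\ref{sec:construction}) concerns general diffusions. Theorem~\ref{thm:operators} gives existence and uniqueness of the fundamental solution operators $\Gamma(t,s)$ and the representation of weak solutions, that is, \cite[Theorems~3.5 and~3.6]{AIN2}. The difficulty there is to know that weak solutions are continuous in time, satisfy the energy equality and gain regularity in $x$. In \cite{AIN1}, this comes from weighted estimates for the constant coefficient Kolmogorov operators, a uniqueness theorem and a density theorem. We get all three properties from the fundamental theorem of calculus, applied to one frequency at a time (Lemma~\ref{lem:embedding}).

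The second part (Section~\ref{sec:local}) concerns $\cA=-\nabla_v\cdot(\bA\nabla_v)$ with $\bA$ complex. One energy estimate gives the $\rL^2$ decay and the conservation property of \cite[Theorems~4.1 and~4.5]{AIN2}. The central result is Theorem~\ref{thm:gaussian}, which contains \cite[Theorems~4.12 and~4.13]{AIN2}. Between Moser's estimates and the Gaussian bound, we insert a third equivalent condition, namely
\begin{equation}\label{eq:introdiag}
\|\Gamma(t,s)\psi\|_{\rL^2}\le M(t-s)^{-d}\|\psi\|_{\rL^1}
\end{equation}
together with the same bound for the adjoint. An exponential weight $\e^h$ can be put into \eqref{eq:introdiag} afterwards, for a simple reason (Lemma~\ref{lem:doubling}). The inequality
\[
\|\e^hf\|_{\rL^2}^2\le\|f\|_{\rL^2}\,\|\e^{2h}f\|_{\rL^2}
\]
doubles $h$, and the constant in Davies' $\rL^2$ estimate does not change when $h$ is doubled and time is divided by four. As a result, weights never have to be compared on kinetic cylinders, and linear weights suffice.

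The main gain is for real coefficients, where \eqref{eq:introdiag} is much easier to prove than Moser's estimates. This leads to Theorem~\ref{thm:real}, which contains \cite[Theorem~4.15]{AIN2}. Its proof involves no Sobolev inequality, no De Giorgi or Moser iteration, no interpolation theorem, and no Lebesgue exponent other than $1$, $2$ and $\infty$. Moser's estimates come out as a corollary.

Let us close with the earlier work and the origin of the ideas used here. Transfer of regularity of the type in Lemma~\ref{lem:embedding} goes back to L.~H\"ormander and F.~Bouchut \cite{Bouchut}. The Fourier transform along characteristics is a standard tool for it, see \cite{Alexandre,AIN1}, and P.~Auscher \cite{Auscher} recently derived transfer inequalities from one-dimensional uncertainty inequalities. Weak solutions are constructed by the method of J.-L.~Lions \cite{Lions}, as in \cite{Degond,AIN1}. The duality argument of Section~\ref{sec:construction} is that of \cite{AE,AIN2}, applied directly to a general source. From \cite{AIN2} we also borrow the idea of taking the weights of M.~Gaffney \cite{Gaffney} and E.~B.~Davies \cite{Davies} constant along characteristics, and the splitting at the middle time. The derivation of Moser's estimates from the Gaussian bound, only indicated in \cite{AIN2}, follows S.~Hofmann and S.~Kim \cite{HK}.

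For heat kernels, it is a classical principle that on-diagonal bounds imply Gaussian ones. It has been implemented with logarithmic Sobolev inequalities \cite{Davies}, iteration on Lebesgue exponents \cite{FS}, complex interpolation \cite{HS} and the Phragm\'en-Lindel\"of theorem \cite{CS}. Closest to Lemma~\ref{lem:doubling} is the work of A.~Grigor'yan \cite{Grigoryan}, who also uses only weighted $\rL^2$ estimates and sums tails along sequences of radii and times. The absorption of a supremum over time is familiar from T.~Coulhon's extrapolation lemma \cite{Coulhon}. We have not seen the doubling argument of Lemma~\ref{lem:doubling} elsewhere.

For kinetic equations with real coefficients, Moser's estimates are proved by iteration in \cite{PP,GIMV,DMNZ}. We use instead the method of J.~Nash \cite{Nash}, of which kinetic versions appear in \cite{LP,HLW,Gaddy,AN}. P.~Gaddy \cite{Gaddy} combines it with Gaussian weights for an equation with friction, under a condition on derivatives of the coefficients. P.~Auscher and L.~Niebel \cite{AN} obtain on-diagonal bounds for rough non-local diffusions from $\rL^1$ contractivity and transfer of regularity, and our proof of \eqref{eq:introdiag} for real coefficients has these same two ingredients. They continue with weighted $\rL^p$ estimates, complex interpolation and iteration, and suggest that the local case could be treated likewise. In the local case, Lemma~\ref{lem:doubling} replaces those three steps.

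\section{Weak solutions to the kinetic Cauchy problem}\label{sec:weak}

We write $z=(x,v)$, $z'=(y,w)$ and $\cT=\partial_t+v\cdot\nabla_x$. The norm of $\rL^p(\R^{2d})$ is $\|\cdot\|_p$. Brackets denote the inner product of $\rL^2_{x,v}$ and the dualities extending it. We set $D_x=(-\Delta_x)^{1/2}$ and $D_v=(-\Delta_v)^{1/2}$.

Fix $\beta>0$ and let $\gamma=\beta/(2\beta+1)$. With time ranging over a compact interval $J$, put
\begin{align*}
V&=\rL^2_{t,x}\rH^\beta_v, & Y&=V\cap\rL^2_{t,v}\rH^\gamma_x\cap\mathrm{C}(J;\rL^2_{x,v}),\\
V'&=\rL^2_{t,x}\rH^{-\beta}_v, & Z&=V'+\rL^2_{t,v}\rH^{-\gamma}_x+\rL^1_t\rL^2_{x,v},
\end{align*}
so that $\int_J|\ip Sf|\dd t\le\|S\|_Z\|f\|_Y$.

The diffusion is given by sesquilinear forms $a_{t,x}$ on $\rH^\beta_v$, measurable in $(t,x)$. We assume that for some $\lambda,\Lambda>0$ and $c_0,c^0\ge0$, with norms taken in $\rL^2_v$,
\begin{align*}
|a_{t,x}(f,g)|&\le\Lambda(\|D_v^\beta f\|+c^0\|f\|)(\|D_v^\beta g\|+c^0\|g\|),\\
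\Re a_{t,x}(f,f)&\ge\lambda\|D_v^\beta f\|^2-c_0\|f\|^2.
\end{align*}
The bounded operator $\cA\colon V\to V'$ is defined by $\ip{\cA f(t)}{g(t)}=\int a_{t,x}(f,g)\dd x$.

\begin{defn}[Weak solutions]
Let $J=[s,T]$, $S\in Z$ and $\psi\in\rL^2_{x,v}$. A weak solution to \eqref{eq:main} with value $\psi$ at time $s$ is a function $f\in V$ such that
\begin{equation}\label{eq:weak}
\int_J\ip f{-\cT\phi+\cA^*\phi}\dd t=\int_J\ip S\phi\dd t+\ip\psi{\phi(s)},\qquad\phi\in\cD([s,T)\times\R^{2d}).
\end{equation}
\end{defn}

\begin{lem}[Kinetic embedding and integration by parts]\label{lem:embedding}
If $f\in V$ and $\cT f\in Z$, then $f\in Y$ and $\|f\|_Y\lesssim\|f\|_V+\|\cT f\|_Z$, with a constant depending only on $|J|$. For two such functions $f,g$ and $s\le t$ in $J$,
\begin{equation}\label{eq:parts}
\ip{f(t)}{g(t)}-\ip{f(s)}{g(s)}=\int_s^t\big(\ip{\cT f}g+\ip f{\cT g}\big)\dd\tau.
\end{equation}
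\end{lem}

\begin{proof}
Decompose $\cT f=S=S_1+S_2+S_3$ according to the definition of $Z$. Let
\[
f^\sharp(t,\eta,\xi)=\hat f(t,\eta,\xi-t\eta)
\]
be the unitary Fourier transform of $(x,v)\mapsto f(t,x+tv,v)$. Then $\partial_tf^\sharp=S^\sharp$ in the sense of distributions, and $f^\sharp$, $S^\sharp$ are integrable on bounded subsets of $J\times\R^{2d}$. After modifying $f^\sharp$ on a null set, the scalar function $u=f^\sharp(\cdot,\zeta)$ is therefore absolutely continuous on $J$, with $u'=S^\sharp(\cdot,\zeta)$, for almost every $\zeta=(\eta,\xi)$.

Fix such a $\zeta$ with $\eta\ne0$. Let $\omega(t)=(1+|\xi-t\eta|^2)^{\beta/2}$ and
\begin{gather*}
m=\max_J|u|,\qquad q=\|\omega u\|_{\rL^2(J)},\\
\sigma=\|\omega^{-1}S_1^\sharp\|_{\rL^2(J)}+(1+|\eta|^2)^{-\gamma/2}\|S_2^\sharp\|_{\rL^2(J)}+\|S_3^\sharp\|_{\rL^1(J)}.
\end{gather*}
The times at which $|\xi-t\eta|\le|\eta|^{1/(2\beta+1)}$ form a set of length at most $2|\eta|^{-2\gamma}$. At all other times $\omega\ge|\eta|^\gamma$. Hence $|\eta|^{2\gamma}\|u\|^2_{\rL^2(J)}\le2m^2+q^2$, and since $\omega\ge1$,
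\begin{equation}\label{eq:transfer}
(1+|\eta|^2)^{\gamma/2}\|u\|_{\rL^2(J)}\le2(m+q).
\end{equation}
Comparing $|u|^2$ with its mean, and using \eqref{eq:transfer} for the term containing $S_2$, we get
\[
m^2\le\frac1{|J|}\int_J|u|^2\dd t+2\int_J|u'||u|\dd t\le\frac{q^2}{|J|}+4\sigma(m+q).
\]
As $m$ is finite, it follows that $m\lesssim q+\sigma$.

Now let $\zeta$ vary. By Plancherel's theorem and Minkowski's inequality, $\|q\|_2=\|f\|_V$ and $\|\sigma\|_2$ is at most the sum of the norms of the $S_i$. Thus $m\in\rL^2(\R^{2d})$, and $f\in\mathrm C(J;\rL^2_{x,v})$ by dominated convergence, with $\sup_J\|f(t)\|_2\le\|m\|_2$. The bound in $\rL^2_{t,v}\rH^\gamma_x$ follows from \eqref{eq:transfer}. Finally, \eqref{eq:parts} is the product rule for $f^\sharp\overline{g^\sharp}$, integrated in $\tau$ and $\zeta$.
\end{proof}

\begin{thm}[Well-posedness]\label{thm:wellposed}
Let $J=[s,T]$, $S\in Z$ and $\psi\in\rL^2_{x,v}$. There is exactly one weak solution $f$. It satisfies $f(s)=\psi$ and
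\[
\|f\|_Y\lesssim\|S\|_Z+\|\psi\|_2,
\]
with a constant depending only on $\beta,\lambda,\Lambda,c_0,c^0,|J|$. If $S=0$, then $\|f(t)\|_2\le\e^{c_0(t-s)}\|\psi\|_2$.
\end{thm}

\begin{proof}
If $f\in V$ solves \eqref{eq:main} in the sense of distributions, then $\cT f=S-\cA f\in Z$ and Lemma~\ref{lem:embedding} applies. By \eqref{eq:parts} with $g=\phi$, condition \eqref{eq:weak} then amounts to $f(s)=\psi$. If $S=0$, \eqref{eq:parts} with $g=f$ gives $\frac{\mathrm d}{\mathrm dt}\|f\|_2^2\le2c_0\|f\|_2^2$. This proves the last assertion and uniqueness.

For existence, multiplication by $\e^{-(c_0+\lambda)(t-s)}$ lets us assume that $\cA$ is coercive on $V$. For $\phi$ as in \eqref{eq:weak}, put $P\phi=-\cT\phi+\cA^*\phi$. Since $\Re\int_J\ip{-\cT\phi}\phi\dd t=\frac12\|\phi(s)\|_2^2\ge0$, coercivity gives $\|\phi\|_V\lesssim\|P\phi\|_{V'}$. Consequently $\|\cT\phi\|_{V'}\lesssim\|P\phi\|_{V'}$, and $\|\phi\|_Y\lesssim\|P\phi\|_{V'}$ by Lemma~\ref{lem:embedding}. The right-hand side of \eqref{eq:weak} is thus an antilinear functional of $P\phi\in V'$ with norm $\lesssim\|S\|_Z+\|\psi\|_2$. By the Hahn-Banach theorem, it is represented by some $f\in V$ with the same norm. This $f$ is a weak solution, and Lemma~\ref{lem:embedding} bounds it in $Y$.
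\end{proof}

The reflection $(t,x,v)\mapsto(-t,-x,v)$ turns the backward equation $-\cT g+\cA^*g=\widetilde S$ into a forward one with the same constants. Every statement therefore has a backward version, which we use freely.

\section{Construction of the fundamental solution operators}\label{sec:construction}

We first work on $[0,T]$, with the two notions of \cite[Section~3]{AIN2}.

\subsection{Green operators and fundamental solutions}

\begin{defn}[Green operators]
For $s\le t$, let $G(t,s)\psi=f(t)$, where $\cT f+\cA f=0$ and $f(s)=\psi$. Let $\tG(s,t)\tpsi=g(s)$, where $-\cT g+\cA^*g=0$ and $g(t)=\tpsi$. Both operators are $0$ for $s>t$.
\end{defn}

\begin{defn}[Fundamental solution]\label{def:FS}
A family $(\Gamma(t,s))_{s,t\in[0,T]}$ of uniformly bounded operators on $\rL^2_{x,v}$ is a fundamental solution if it vanishes for almost every $(s,t)$ with $s>t$ and the following holds for all $\psi,\tpsi\in\cD(\R^{2d})$. The function $\ip{\Gamma(t,s)\psi}\tpsi$ is locally integrable on $(0,T)^2$, and for $\phi\in\cD(0,T)$, the weak solution with source $\phi(t)\psi(z)$ and $f(0)=0$ obeys
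\[
\ip{f(t)}\tpsi=\int_0^t\phi(s)\ip{\Gamma(t,s)\psi}\tpsi\dd s\quad\text{for almost every }t.
\]
\end{defn}

\begin{thm}[Existence, uniqueness and representation]\label{thm:operators}
Let $0\le s\le r\le t\le T$.
\begin{enumerate}
\item We have $\|G(t,s)\|\le\e^{c_0(t-s)}$, $G(t,s)=G(t,r)G(r,s)$ and $G(t,s)^*=\tG(s,t)$.
\item The weak solution with source $S\in Z$ and value $\psi$ at time $s$ is
\begin{equation}\label{eq:duhamel}
f(t)=G(t,s)\psi+\int_s^tG(t,\tau)S(\tau)\dd\tau,
\end{equation}
in the sense that for all $\tpsi\in\rL^2_{x,v}$,
\begin{equation}\label{eq:duality}
\ip{f(t)}\tpsi=\ip\psi{\tG(s,t)\tpsi}+\int_s^t\ip{S(\tau)}{\tG(\tau,t)\tpsi}\dd\tau.
\end{equation}
For $S\in\rL^1_t\rL^2_{x,v}$, the integral in \eqref{eq:duhamel} is a Bochner integral.
\item The family $G$ is a fundamental solution. Any other one agrees with it for almost every $(s,t)$.
\end{enumerate}
\end{thm}

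\begin{proof}
Apply \eqref{eq:parts} to $f$ and $g=\tG(\cdot,t)\tpsi$. Since $\cT f=S-\cA f$ and $\cT g=\cA^*g$, the diffusion terms cancel and we are left with \eqref{eq:duality}. The case $S=0$ is the adjoint relation. The rest of (i) follows from the bound and the uniqueness in Theorem~\ref{thm:wellposed}. If $S\in\rL^1_t\rL^2_{x,v}$, the integrand in \eqref{eq:duhamel} is weakly measurable in a separable space and has integrable norm. This completes (ii).

By the adjoint relation, $\ip{G(\max(s,t),s)\psi}\tpsi$ is separately continuous in $s$ and $t$. Hence $\ip{G(t,s)\psi}\tpsi$ is a bounded Borel function, and $G$ is a fundamental solution by (ii). If $\Gamma$ is another one, the locally integrable function $\ip{(\Gamma-G)(t,s)\psi}\tpsi$ has zero integral against all products $\phi(s)\tilde\phi(t)$ of test functions, so it vanishes almost everywhere. We conclude by letting $\psi,\tpsi$ run through a countable set of test functions dense in $\rL^2_{x,v}$.
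\end{proof}

From now on we write $\Gamma,\tGamma$ for $G,\tG$.

\subsection{Infinite intervals}\label{sec:infinite}

Suppose that the forms are given on a half-line or on $\R$. By uniqueness, $\Gamma(t,s)$ does not depend on the compact interval used to define it. Theorem~\ref{thm:operators} then holds on every compact subinterval, with one and the same family. If $c_0=0$, which can be arranged by adding a constant to $\cA$, this family consists of contractions. In that case, for a solution on $\R$ with $\|f(s)\|_2\to0$ as $s\to-\infty$, we can pass to the limit in \eqref{eq:duhamel} and find
\begin{equation}\label{eq:line}
f(t)=\int_{-\infty}^t\Gamma(t,\tau)S(\tau)\dd\tau.
\end{equation}
For $S\in\cD(\R^{1+2d})$ there is thus exactly one such solution, obtained by starting from $0$ at a time before the support of $S$. It is the one called $\mathcal K_{\cA}S$ in \cite{AIN2}.

\section{The case of local diffusions}\label{sec:local}

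Let $\cA=-\nabla_v\cdot(\bA\nabla_v)$, where $\bA$ is a measurable complex $d\times d$ matrix on $\R^{1+2d}$ with operator norm at most $\Lambda$. Ellipticity is assumed only in G\aa rding's form: for almost every $(t,x)$,
\begin{equation}\label{eq:garding}
\Re\int_{\R^d}\bA\nabla_vf\cdot\overline{\nabla_vf}\dd v\ge\lambda\int_{\R^d}|\nabla_vf|^2\dd v,\qquad f\in\rH^1_v.
\end{equation}
The previous sections apply with $\beta=1$ and $c_0=c^0=0$, so the $\Gamma(t,s)$ are contractions on $\rL^2_{x,v}$. We put $\kappa=3\Lambda^2/\lambda$. The class of equations with given $\lambda,\Lambda$ is preserved by the dilations and the Galilean translations
\[
(t,x,v)\mapsto(r^2t,r^3x,rv),\qquad(t,x,v)\mapsto(t_0+t,x_0+x+tv_0,v_0+v).
\]

\subsection{Local weak solutions and the energy estimate}

A local weak solution in an open set $\Omega\subset\R^{1+2d}$ is a function with $f,\nabla_vf\in\rL^2(\Omega)$ and $\cT f+\cA f=0$ in $\cD'(\Omega)$. The next lemma shows in particular that it is continuous in time with values in $\rL^2_{\mathrm{loc}}$.

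\begin{lem}[Energy estimate]\label{lem:energy}
Let $f$ be a local weak solution in $(s,t)\times U$. Let $\chi$ be a real, locally Lipschitz function on $[s,t]\times\R^{2d}$, supported in $[s,t]\times U$, with $\chi$, $\cT\chi$ and $\nabla_v\chi$ bounded. Then $u=\chi f$ belongs to $Y$ and satisfies
\begin{gather}
\label{eq:product}
\cT u+\cA u=f\,\cT\chi-\bA\nabla_vf\cdot\nabla_v\chi-\nabla_v\cdot(f\bA\nabla_v\chi),\\
\label{eq:energy}
\frac{\mathrm d}{\mathrm d\tau}\|u\|_2^2+\lambda\|\nabla_vu\|_2^2\le2\int_{\R^{2d}}\big(\chi\,\cT\chi+\kappa|\nabla_v\chi|^2\big)|f|^2\dd z.
\end{gather}
\end{lem}

\begin{proof}
Equation \eqref{eq:product} is the product rule. Its right-hand side lies in $V'$, so Lemma~\ref{lem:embedding} applies to $u$. With $b=f\nabla_v\chi$ we have $\chi\nabla_vf=\nabla_vu-b$, and \eqref{eq:parts} gives
\[
\frac12\frac{\mathrm d}{\mathrm d\tau}\|u\|_2^2=\int_{\R^{2d}}\chi\,\cT\chi\,|f|^2\dd z-\Re\ip{\bA(\nabla_vu-b)}{\nabla_vu+b}.
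\]
By \eqref{eq:garding} and $\lambda\le\Lambda$, the real part is at least
\[
\lambda\|\nabla_vu\|_2^2-2\Lambda\|\nabla_vu\|_2\|b\|_2-\Lambda\|b\|_2^2\ge\frac\lambda2\|\nabla_vu\|_2^2-\kappa\|b\|_2^2.\qedhere
\]
\end{proof}

A \emph{weight of slope $L$} on $[s,t]$ is a real, locally Lipschitz function $h$ on $[s,t]\times\R^{2d}$ with $\cT h=0$ and $|\nabla_vh|\le L$. We write $h_\tau=h(\tau,\cdot)$. Take $\chi=\e^{\min(h,n)}$ in \eqref{eq:energy}, apply Gronwall's lemma and let $n\to\infty$. This yields Davies' estimate
\begin{equation}\label{eq:davies}
\|\e^{h_t}\Gamma(t,s)\psi\|_2\le\e^{\kappa L^2(t-s)}\|\e^{h_s}\psi\|_2,\qquad\psi\in\rL^2_{x,v}.
\end{equation}

Our weights come from the following linear maps. Given $s<t$, let
\[
\Phi_\tau(x,v)=\Big(\frac{x+(t-\tau)v}{t-s},\,v\Big),\qquad s\le\tau\le t.
\]
If $H\colon\R^{2d}\to\R$ is $\delta$-Lipschitz, then $H\circ\Phi$ is a weight of slope $\sqrt2\,\delta$. The kinetic distance is
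\[
\rho_{t-s}(z,z')=|\Phi_t(z)-\Phi_s(z')|=\Big(\frac{|x-y-(t-s)w|^2}{(t-s)^2}+|v-w|^2\Big)^{1/2},
\]
and $\rho_{t-s}(E,F)$ is its infimum over $z\in E$ and $z'\in F$.

\subsection{\texorpdfstring{$\rL^2$}{L2} decay and conservation property}

\begin{thm}[$\rL^2$ decay and conservation]\label{thm:decay}
Let $s<t$ and $\psi\in\rL^2_{x,v}$.
\begin{enumerate}
\item If $E,F\subset\R^{2d}$ are closed and $\psi$ is supported in $F$, then
\[
\|\Gamma(t,s)\psi\|_{\rL^2(E)}\le\exp\Big(-\frac{\rho_{t-s}(E,F)^2}{8\kappa(t-s)}\Big)\|\psi\|_2.
\]
\item If $\psi$ has compact support, then $\Gamma(t,s)\psi$ and $\tGamma(s,t)\psi$ are integrable and have the same integral as $\psi$. In dual form, $\tGamma(s,t)1=\Gamma(t,s)1=1$ in $\rL^2_{\mathrm{loc}}$.
\end{enumerate}
\end{thm}

\begin{proof}
For (i), let $\rho=\rho_{t-s}(E,F)$ and $h=\delta\operatorname{dist}(\Phi,\Phi_s(F))$. Then $h_s=0$ on $F$ and $h_t\ge\delta\rho$ on $E$. So \eqref{eq:davies} gives the factor $\exp(2\kappa\delta^2(t-s)-\delta\rho)$, and we take $\delta=\rho/(4\kappa(t-s))$.

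For (ii), let $f=\Gamma(\cdot,s)\psi$ and $h=|\Phi|$. By \eqref{eq:davies}, $\e^{h_\tau}f(\tau)$ is bounded in $\rL^2_{x,v}$ on $[s,t]$. Integrating \eqref{eq:energy} with $\chi=\e^{\min(h,n)}$ and letting $n\to\infty$ then shows that $\e^h\nabla_vf\in\rL^2_{t,x,v}$. Since $\|\e^{-h_\tau}\|_2$ is finite and independent of $\tau$, both $f(t)$ and $\nabla_vf$ are integrable. Pick $\theta\in\cD(\R^{2d})$ with $\theta(0)=1$, and let $g=\theta(\Phi/R)$. As $\cT g=0$, \eqref{eq:parts} reads
\[
\ip{f(t)}{g(t)}-\ip\psi{g(s)}=-\int_s^t\ip{\bA\nabla_vf}{\nabla_vg}\dd\tau=O(1/R).
\]
Let $R\to\infty$. The claim for $\tGamma$ follows by reflection.
\end{proof}

\subsection{Gaussian upper bound and Moser estimates}

For $t_0\in\R$, $z_0=(x_0,v_0)$ and $r>0$, let $B_r(z_0)=\{|x-x_0|<r^3,\ |v-v_0|<r\}$ and
\[
Q_r(t_0,z_0)=\{t_0-r^2<t\le t_0,\ |x-x_0-(t-t_0)v_0|<r^3,\ |v-v_0|<r\}.
\]

\begin{defn}[Local boundedness property]
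The operator $\cT+\cA$ has the local boundedness property with constant $B$ if, for all $t_0,z_0,r$, every local weak solution in a neighborhood of $Q_{2r}(t_0,z_0)$ satisfies Moser's estimate
\begin{equation}\label{eq:moser}
\esssup_{B_r(z_0)}|f(t_0,\cdot)|^2\le\frac{B^2}{r^{4d+2}}\int_{Q_{2r}(t_0,z_0)}|f|^2\dd t\dd z.
\end{equation}
For $-\cT+\cA^*$, the time interval in the definition of $Q_r$ is replaced by $[t_0,t_0+r^2)$.
\end{defn}

\begin{thm}[Characterization of the Gaussian upper bound]\label{thm:gaussian}
The following are equivalent.
\begin{itemize}
\item[\textup{(a)}] Both $\cT+\cA$ and $-\cT+\cA^*$ have the local boundedness property, with some constant $B$.
\item[\textup{(b)}] There is $M$ such that for all $s<t$ and $\psi\in\rL^1_{x,v}\cap\rL^2_{x,v}$,
\[
\max\big(\|\Gamma(t,s)\psi\|_2,\|\tGamma(s,t)\psi\|_2\big)\le M(t-s)^{-d}\|\psi\|_1.
\]
\item[\textup{(c)}] There are $C,c>0$ such that for all $s<t$, $\Gamma(t,s)$ is an integral operator on $\rL^2_{x,v}$ whose kernel satisfies, almost everywhere,
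\begin{equation}\label{eq:GUB}
|\Gamma(t,z,s,z')|\le\frac C{(t-s)^{2d}}\exp\bigg(-c\Big(\frac{|x-y-(t-s)w|^2}{(t-s)^3}+\frac{|v-w|^2}{t-s}\Big)\bigg).
\end{equation}
\end{itemize}
More precisely, \textup{(a)} gives \textup{(b)} with $M=2^{2d+1}B$, and \textup{(b)} gives \textup{(c)} with $C=2^{10d}\e^2M^2$ and $c=\lambda/(48\Lambda^2)$. Finally, \textup{(c)} gives \textup{(a)} with $B$ depending only on $d,\lambda,\Lambda,C,c$.
\end{thm}

The kernel is called the generalized fundamental solution. The heart of the proof is the following lemma.

\begin{lem}[Doubling the weight]\label{lem:doubling}
Assume \textup{(b)}. If $h$ is a weight of slope $L$ on $[s,t]$ and $\psi\in\rL^2_{x,v}$ has compact support, then
\[
\|\e^{h_t}\Gamma(t,s)\psi\|_2\le16^d\e M\,(t-s)^{-d}\,\e^{2\kappa L^2(t-s)}\|\e^{h_s}\psi\|_1.
\]
\end{lem}

\begin{proof}
Let $s=0$, $f=\Gamma(\cdot,0)\psi$ and $K=\e^{\kappa L^2t}$. Suppose first that $\|\psi\|_1=1$ and that $h_0\le0$ wherever $\psi\ne0$. For $0<\tau\le t$, set
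\[
N(\tau)=\tau^d\,\|\e^{\mu h_\tau}f(\tau)\|_2,\qquad\text{where }\mu=\sqrt{t/\tau}.
\]
For the weight $\mu h$, the constant in \eqref{eq:davies} on any subinterval of $[0,\tau]$ is at most $K$. Using this on $[0,\tau]$ gives $N(\tau)\le t^dK\|\psi\|_2$, so $N$ is bounded. Using it on $[\tau/4,\tau]$, followed by the Cauchy-Schwarz inequality and (b), gives
\begin{align*}
N(\tau)^2&\le K^2\tau^{2d}\,\|\e^{\mu h_{\tau/4}}f(\tau/4)\|_2^2\\
&\le K^2\tau^{2d}\,\|f(\tau/4)\|_2\,\|\e^{2\mu h_{\tau/4}}f(\tau/4)\|_2\le16^dMK^2\,N(\tau/4).
\end{align*}
Taking suprema, we find $\sup N\le16^dMK^2$. At $\tau=t$, this is $\|\e^{h_t}f(t)\|_2\le16^dMK^2t^{-d}$.

In general, $\psi$ is a finite sum of the functions $\psi_k=\psi1_{\{k-1<h_0\le k\}}$, $k\in\mathbb Z$. The first case, with the weight $h-k$, bounds $\|\e^{h_t}\Gamma(t,0)\psi_k\|_2$ by $16^dMK^2t^{-d}\e^k\|\psi_k\|_1$. It remains to note that $\sum_k\e^k\|\psi_k\|_1\le\e\|\e^{h_0}\psi\|_1$.
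\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaussian}]
Step 1: (a) implies (b). Let $f=\Gamma(\cdot,s)\psi$ and $4r^2<t-s$. By contractivity, the integral of $|f|^2$ over any cylinder $Q_{2r}(t,z_0)$ is at most $4r^2\|\psi\|_2^2$. So \eqref{eq:moser} gives $\|\Gamma(t,s)\psi\|_\infty\le2Br^{-2d}\|\psi\|_2$. Letting $4r^2\to t-s$, we obtain by duality the bound in (b) for $\tGamma(s,t)$. The other one follows by reflection.

\smallskip
Step 2: (b) implies (c). Fix $s<t$ and let $r=(s+t)/2$. For $p\in\R^{2d}$, the weight $h=p\cdot\Phi$ has slope $\sqrt2\,|p|$. Let $\psi,\tpsi\in\rL^2_{x,v}$ have compact support. By Theorem~\ref{thm:operators}(i), Lemma~\ref{lem:doubling} on $[s,r]$ and its backward version on $[r,t]$,
\begin{equation}\label{eq:bilinear}
\begin{aligned}
|\ip{\Gamma(t,s)\psi}\tpsi|&=|\ip{\e^{h_r}\Gamma(r,s)\psi}{\e^{-h_r}\tGamma(r,t)\tpsi}|\\
&\le C(t-s)^{-2d}\,\e^{4\kappa|p|^2(t-s)}\|\e^{h_s}\psi\|_1\|\e^{-h_t}\tpsi\|_1,
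\end{aligned}
\end{equation}
with $C=2^{10d}\e^2M^2$.

A bounded sesquilinear form on $\rL^1\times\rL^1$ is given by a bounded measurable kernel (the Dunford-Pettis theorem). The case $p=0$ therefore provides a kernel. Let $\phi_{n,z}$ be the $\rL^1$-normalized indicator of the dyadic cube of side $2^{-n}$ containing $z$. By Lebesgue's differentiation theorem, one version of the kernel is
\begin{equation}\label{eq:version}
\Gamma(t,z,s,z')=\lim_{n\to\infty}\ip{\Gamma(t,s)\phi_{n,z'}}{\phi_{n,z}},
\end{equation}
with value $0$ where there is no limit. For all $z,z'$ and $p$, \eqref{eq:bilinear} now yields
\[
|\Gamma(t,z,s,z')|\le C(t-s)^{-2d}\exp\big(4\kappa|p|^2(t-s)-p\cdot(\Phi_t(z)-\Phi_s(z'))\big).
\]
The choice $p=(\Phi_t(z)-\Phi_s(z'))/(8\kappa(t-s))$ gives \eqref{eq:GUB} with $c=1/(16\kappa)$. This bound is square integrable in $z'$, so the integral representation extends to all $\psi\in\rL^2_{x,v}$.

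\smallskip
Step 3: (c) implies (a). Condition (c) is invariant under dilations and Galilean translations. It is also invariant under reflection, up to a numerical factor in $c$. Indeed, $\tGamma(s,t)=\Gamma(t,s)^*$, and replacing $(t-s)w$ by $(t-s)v$ in \eqref{eq:GUB} gives a comparable exponent. It thus suffices to prove \eqref{eq:moser} for the forward equation, with $r=1$ and $(t_0,z_0)=(0,0)$. Then $Q_2=(-4,0]\times B_2$.

Let $E=\{0\}\times\overline{B_1}$. Fix a real smooth function $\chi$ with compact support in $Q_2$, equal to $1$ near $E$, and let $\Sigma$ be the support of $\nabla_{t,x,v}\chi$. Fix a second one, $\chi_1$, with compact support in $Q_2\setminus E$ and equal to $1$ near $\Sigma$. Neighborhoods are relative to $Q_2$.

Let $\tpsi\in\rL^2_{x,v}$ vanish outside $B_1$, with $\|\tpsi\|_1=1$, and put $g=\tGamma(\cdot,0)\tpsi$. For $(x,v)\in\overline{B_1}$ and $(\tau,y,w)\in\operatorname{supp}\chi_1$, the quantity $|\tau|+|x-y+\tau w|+|v-w|$ has a positive lower bound by compactness. Hence \eqref{eq:GUB} gives $|g|\lesssim1$ on $\operatorname{supp}\chi_1$. We integrate \eqref{eq:energy} for $\chi_1f$, which vanishes at time $-4$, and its backward version for $\chi_1g$, which vanishes at time $0$. This gives
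\[
\|\nabla_vf\|_{\rL^2(\Sigma)}\lesssim\|f\|_{\rL^2(Q_2)},\qquad\|g\|_{\rL^2(\Sigma)}+\|\nabla_vg\|_{\rL^2(\Sigma)}\lesssim1.
\]
Now apply \eqref{eq:duality} on $[-4,0]$ to $\chi f$, whose source is given by \eqref{eq:product}:
\[
|\ip{(\chi f)(0)}\tpsi|=\bigg|\int_\Sigma\big(f\,\cT\chi-\bA\nabla_vf\cdot\nabla_v\chi\big)\bar g+f\bA\nabla_v\chi\cdot\nabla_v\bar g\,\bigg|\lesssim\|f\|_{\rL^2(Q_2)}.
\]
Taking the supremum over $\tpsi$ proves \eqref{eq:moser}.
\end{proof}

\begin{cor}[Properties of the kernel]\label{cor:kernel}
Under the conditions of Theorem~\ref{thm:gaussian}, the kernel has a version which is Borel in all variables and has the following properties for $s<r<t$.
\begin{enumerate}
\item Up to null sets, it is the only locally integrable kernel representing $\Gamma(t,s)$ on $\cD(\R^{2d})$.
\item For almost every $(z,z')$, the kernel of $\tGamma(s,t)$ is $\tGamma(s,z',t,z)=\overline{\Gamma(t,z,s,z')}$, and
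\[
\Gamma(t,z,s,z')=\int\Gamma(t,z,r,z'')\Gamma(r,z'',s,z')\dd z''.
\]
\item For almost every $z$, $\int\Gamma(t,z,s,z')\dd z'=\int\Gamma(t,z',s,z)\dd z'=1$.
\item For bounded continuous $\psi$ and every $z$, $\int\Gamma(t,z,s,z')\psi(z')\dd z'\to\psi(z)$ as $t\to s^+$.
\item For $S\in\cD(\R^{1+2d})$, the solution $\mathcal K_\cA S$ of Section~\ref{sec:infinite} is
\[
(t,z)\mapsto\int_{-\infty}^t\int\Gamma(t,z,s,z')S(s,z')\dd z'\dd s.
\]
\end{enumerate}
\end{cor}

\begin{proof}
The version \eqref{eq:version} is Borel in all variables, because $\ip{\Gamma(t,s)\psi}\tpsi$ is Borel in $(s,t)$, and it satisfies \eqref{eq:GUB} everywhere. Item (i) holds because tensor products of test functions determine a distribution. Items (ii), (iii) and (v) restate Theorem~\ref{thm:operators}(i), Theorem~\ref{thm:decay}(ii) and \eqref{eq:line}, with Fubini's theorem justified by \eqref{eq:GUB}.

The right-hand side of \eqref{eq:GUB} has a constant integral in $z'$, which is at least $1$ by (iii). For those $(t,z,s)$ where the first integral in (iii) is not $1$, we replace $\Gamma(t,z,s,\cdot)$ by this Gaussian, normalized to have integral $1$. All of the above is preserved, and for every $z$,
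\[
\bigg|\int\Gamma(t,z,s,z')\psi(z')\dd z'-\psi(z)\bigg|\le C\int_{\R^{2d}}\e^{-c(|a|^2+|b|^2)}|\psi(y,w)-\psi(z)|\dd a\dd b,
\]
where $w=v-(t-s)^{1/2}b$ and $y=x-(t-s)w-(t-s)^{3/2}a$. Dominated convergence gives (iv).
\end{proof}

\subsection{Real coefficients}

\begin{thm}[Gaussian upper bound for real coefficients]\label{thm:real}
Let $\bA$ be real, not necessarily symmetric. Then \textup{(a)}, \textup{(b)} and \textup{(c)} of Theorem~\ref{thm:gaussian} hold with constants depending only on $d,\lambda,\Lambda$, and with $c=\lambda/(48\Lambda^2)$. In particular, there is a unique generalized fundamental solution. It satisfies \eqref{eq:GUB} and Corollary~\ref{cor:kernel}, and the weak solution to $\cT f+\cA f=0$ with value $\psi\in\rL^2_{x,v}$ at time $s$ is
\[
f(t,z)=\int_{\R^{2d}}\Gamma(t,z,s,z')\psi(z')\dd z'
\]
for all $t>s$ and almost every $z$.
\end{thm}

\begin{proof}
Only (b) needs a proof, and by reflection only the bound for $\Gamma$.

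\smallskip
Step 1: $\Gamma(t,s)$ does not increase the $\rL^1$ norm. Test \eqref{eq:garding} with $\theta(v)\e^{in\xi\cdot v}$, where $\theta\in\cD(\R^d)$, divide by $n^2$ and let $n\to\infty$. This shows that, almost everywhere, $\bA\xi\cdot\xi\ge0$ for all $\xi\in\R^d$.

Let $\psi\in\rL^2_{x,v}$ be real, with $\psi\le k$ for some $k\ge0$. By uniqueness, $f=\Gamma(\cdot,s)\psi$ is real. We claim that
\begin{equation}\label{eq:chain}
\|(f(t)-k)_+\|_2^2-\|(f(s)-k)_+\|_2^2=2\int_s^t\ip{\cT f}{(f-k)_+}\dd\tau.
\end{equation}
To see this, define real functions $f_n$ by $f_n^\sharp=1_{\{|\zeta|\le n\}}f^\sharp$, in the notation of the proof of Lemma~\ref{lem:embedding}. Both $f_n$ and $\cT f_n$ lie in $\rL^2_{t,x,v}$, so \eqref{eq:chain} holds for $f_n$ by the ordinary chain rule along the lines $\tau\mapsto(\tau,x+\tau v,v)$. By dominated convergence, $f_n\to f$ in $V$ and in $\rL^2_{x,v}$ at each time, and $\cT f_n\to\cT f$ in $V'$. The functions $(f_n-k)_+$ are bounded in $V$ and tend to $(f-k)_+$ in $\rL^2_{t,x,v}$, hence weakly in $V$. The claim follows.

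The right-hand side of \eqref{eq:chain} equals $-2\int_{\{f>k\}}\bA\nabla_vf\cdot\nabla_vf\le0$. Hence $f(t)\le k$. For complex bounded $\psi\in\rL^2_{x,v}$, we apply this to $\Re(\e^{i\alpha}\psi)$, $\alpha\in\mathbb Q$, and get $\|\Gamma(t,s)\psi\|_\infty\le\|\psi\|_\infty$. The same holds for $\tGamma(s,t)$, and duality gives $\|\Gamma(t,s)\psi\|_1\le\|\psi\|_1$.

\smallskip
Step 2: Nash's splitting of frequencies. There is $C_1=C_1(\lambda,\Lambda)$ such that every weak solution on $[t_1,t_2]$ with $S=0$ satisfies
\begin{equation}\label{eq:smoothing}
\int_{t_1}^{t_2}\big(\|D_vf\|_2^2+\|D_x^{1/3}f\|_2^2\big)\dd\tau\le C_1\|f(t_1)\|_2^2.
\end{equation}
For $t_2-t_1=1$ this is contained in Theorem~\ref{thm:wellposed}. The general case follows because a dilation multiplies both sides by $r^{-4d}$.

Take $s=0$, $\psi\in\rL^2_{x,v}$ with $\|\psi\|_1=1$, and $f=\Gamma(\cdot,0)\psi$. By Step 1, $|\hat f|\le(2\pi)^{-d}$. We use this on the set $\{|\eta|\le R^3,\ |\xi|\le R\}$, which has measure at most $4^dR^{4d}$. Outside this set, $|\xi|^2+|\eta|^{2/3}\ge R^2$. Therefore, at each time,
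\[
\|f\|_2^2\le R^{4d}+R^{-2}\big(\|D_vf\|_2^2+\|D_x^{1/3}f\|_2^2\big).
\]
Average over $[\tau/2,\tau]$. Since $\|f\|_2$ is non-increasing, \eqref{eq:smoothing} gives
\[
\|f(\tau)\|_2^2\le R^{4d}+\frac{2C_1}{R^2\tau}\|f(\tau/2)\|_2^2.
\]
With $R^2=4^{d+1}C_1/\tau$ and $N(\tau)=\tau^{2d}\|f(\tau)\|_2^2$, this reads
\[
N(\tau)\le(4^{d+1}C_1)^{2d}+\tfrac12N(\tau/2).
\]
On $(0,t]$, the function $N$ is bounded by $t^{2d}\|\psi\|_2^2$. Taking the supremum there yields $N(t)\le2(4^{d+1}C_1)^{2d}$, which is (b).
\end{proof}

\end{document}
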